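\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\wY}{\widehat Y}
\newcommand{\ip}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{Set-up}
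\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}

\begin{document}

\title{A short proof of the Kebekus--Kov\'acs conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Families of manifolds, variation, Kodaira dimension, Hodge metric, orbifold base.}
\subjclass[2020]{14D06, 14D07, 14E30, 32G20.}

\begin{abstract}
Taji proved the conjecture of Kebekus and Kov\'acs on the variation of smooth families of varieties with good minimal models, first over bases of dimension at most five and later in general. We give a short proof that is valid in every dimension. A pointwise bound for Hodge norms, in terms of the sup norm of a Kodaira--Spencer form, takes the place of the logarithmic Higgs sheaves, moduli spaces and abundance theorems of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Viehweg's hyperbolicity conjecture, now a theorem, says that a smooth family of varieties with good minimal models can have maximal variation only over a base of log general type. Kebekus and Kov\'acs proposed a refinement for families of arbitrary variation. They stated it for canonically polarized fibers, and the form below is the one considered in \cite{PS17} and \cite{Taj21}.

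\begin{conjecture}[{cf.~\cite[Conj.~1.6]{KK08}}]\label{conj}
Let $f\colon U\to V$ be a smooth projective morphism with connected fibers between smooth complex quasi-projective varieties. Suppose that the general fiber has a good minimal model.
\begin{enumerate}
\item If $\kappa(V)=-\infty$, then $\Var(f)<\dim V$.
\item If $\kappa(V)\geq 0$, then $\Var(f)\leq\kappa(V)$.
\end{enumerate}
\end{conjecture}

Here $\kappa(V)$ is the logarithmic Kodaira dimension and $\Var(f)$ is the birational variation, recalled in Subsection~\ref{sub:var}. The main theorem of \cite{Taj21} is the case $\dim V\leq 5$. Our purpose is to give a simpler proof of it, in which the dimension plays no role.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true for $V$ of any dimension.
\end{theorem}

The subject begins with the work of Parshin and Arakelov on families of curves. The case of maximal variation is due to Viehweg--Zuo \cite{VZ02}, Campana--P\u aun \cite{CP19} and Popa--Schnell \cite{PS17}. For canonically polarized fibers, Conjecture~\ref{conj} was proved in \cite{KK08,KK10} when $\dim V\leq3$, and it follows in general from \cite{Taj16}.

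Theorem~\ref{thm:main} itself is not new. The proof in \cite{Taj21} for $\dim V\le 5$ combines logarithmic Higgs sheaves with the minimal model program and abundance for threefolds. In \cite{Taj23} Taji removed the bound on the dimension. To do so he constructed a moduli functor for polarized good minimal models, and compared the Higgs sheaves on a cover of the moduli space with those on $V$.

Recent preprints give other routes, through much stronger statements. Part (2) follows by combining the logarithmic Iitaka--Viehweg inequality of \cite{Ope26a} with the additivity theorem of \cite{Ope26b}, as observed in \cite[\S1.3]{Ope26a}. Log abundance, for which see \cite{HJL26}, would also extend the method of \cite{Taj21} to all dimensions. We use none of these results.

\subsection{Outline of the proof}
A rational fibration $V\dashrightarrow Z$ determines a $\bQ$-divisor $\Delta$ on a suitable model of $Z$, which records the multiple and the missing fibers. Following Campana, we call $(Z,\Delta)$ an \emph{orbifold base} of $V$. Its cotangent bundle $\pi^*\Omega^1(Z,\Delta)$ lives on a finite cover $\pi\colon Z_\Delta\to Z$; see Subsection~\ref{sub:orb}. The substance of Theorem~\ref{thm:main} lies in the next statement.

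\begin{theorem}[Viehweg--Zuo subsheaves on an orbifold base]\label{thm:VZ}
Let $f$ be as in Conjecture~\ref{conj}, with $\Var(f)>0$. Then there are an orbifold base $(Z,\Delta)$ of $V$ with $\dim Z=\Var(f)$, an ample line bundle $\sL$ on $Z$, an integer $i\geq1$ and an inclusion
\begin{equation}\label{eq:VZ}
\pi^*\sL\subseteq\big(\pi^*\Omega^1(Z,\Delta)\big)^{\otimes i}.
\end{equation}
\end{theorem}

From there we conclude, as in \cite{Taj16} and \cite[\S5]{Taj21}, with two general facts that do not involve the family $f$.

\begin{theorem}[{Campana--P\u aun \cite[Thm.~7.11]{CP19}}]\label{thm:CP}
Let $Z$ be a smooth projective variety and $\Delta$ a $\bQ$-divisor with coefficients in $[0,1]$ and simple normal crossing support. If \eqref{eq:VZ} holds for some big line bundle $\sL$ on $Z$ and some $i\geq1$, then $K_Z+\Delta$ is big.
\end{theorem}

\begin{theorem}[Campana \cite{Cam04,Cam11}]\label{thm:add}
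Let $(Z,\Delta)$ be an orbifold base of $V$ with $K_Z+\Delta$ big. If $\kappa(V)\geq0$, or if $\dim Z=\dim V$, then $\kappa(V)\geq\dim Z$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\Var(f)=0$ is trivial, since a point has Kodaira dimension zero. Otherwise the three theorems give $\kappa(V)\geq\Var(f)$ when $\kappa(V)\geq0$, which is (2). They give the same inequality when $\Var(f)=\dim V$, which proves (1).
\end{proof}

\subsubsection{The Hodge theoretic estimate}
A root of a relative pluricanonical form is a holomorphic form $\sigma$ of top degree on the fibers of a cyclic cover. Let $\theta$ be the Higgs field of this family of covers. The classical difficulty is that the covers degenerate even where the original family is smooth. We show by a computation on a single fiber that
\[
\|\theta_v^k\sigma\|\leq c\,(\sup|\beta|)^k\,\|\sigma\|.
\]
Here $\beta$ is any Kodaira--Spencer form of the \emph{original} family in the direction $v$, and $c$ depends only on the dimension of the fibers. So the degeneration of the covers can be ignored.

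Moreover, the two Hodge norms are birational invariants. We may therefore define them using one family, of maximal variation, and estimate them using another, namely $f$. This is why no moduli space is needed. The outcome is a plurisubharmonic function on the orbifold tangent bundle of $(Z,\Delta)$, from which \eqref{eq:VZ} follows directly.

Apart from standard material, we quote four results: Kawamata's positivity theorem, Griffiths' curvature formula, Theorem~\ref{thm:CP} and logarithmic weak positivity. All four also underlie \cite{Taj23}. Beyond them we need no fiber product trick, no canonical extensions or Hodge modules, no asymptotic theory of Hodge metrics and no minimal model program.

\subsubsection{Sources of the ideas}
Taking a cyclic cover, comparing its Higgs field with the Kodaira--Spencer classes of the original family, and iterating until one lands in the kernel are ideas of Viehweg and Zuo \cite{VZ02}. Finsler metrics built from such iterates appear in \cite{VZ03,Sch12,TY15,PTW19,Den22}. Berndtsson, P\u aun and Wang \cite{BPW22} construct Viehweg--Zuo sheaves analytically for canonically polarized and Calabi--Yau families of maximal variation. For curves, bounds of the above type are familiar in Teichm\"uller theory; see for instance \cite{For02}. The plan of descending to an orbifold base is due to Campana, Jabbusch--Kebekus \cite{JK11} and Taji \cite{Taj16}. Our contribution is the estimate in all dimensions (Proposition~\ref{prop:key}) and its use on two birational models at once (Proposition~\ref{prop:growth}).

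\subsection{Structure of the paper}
Section~\ref{sec:prelim} sets up orbifold bases and proves the estimate. Section~\ref{sec:VZ} proves Theorem~\ref{thm:VZ}. For completeness, Section~\ref{sec:add} derives Theorem~\ref{thm:add} from weak positivity. Section~\ref{sec:end} treats special bases and raises a question.

\section{Preliminary results and constructions}\label{sec:prelim}

We write \emph{snc} for simple normal crossing and \emph{psh} for plurisubharmonic. A \emph{fiber space} is a surjective morphism with connected fibers between smooth projective varieties.

\subsection{Orbifold bases}\label{sub:orb}
Fix a smooth projective compactification $X_0$ of $V$ with snc boundary $D_0$. Let $E\supseteq\bC$ be a subfield of $\bC(V)$ that is algebraically closed in $\bC(V)$. There are a birational morphism $p\colon X\to X_0$, a fiber space $\mu\colon X\to Z$ inducing the inclusion $E=\bC(Z)\subseteq\bC(V)$, and an snc divisor $B\subset Z$, with the following properties.
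\begin{enumerate}
\item[(a)] $D:=p^{-1}(D_0)\cup\Exc(p)$ is an snc divisor.
\item[(b)] $\mu$ is smooth over $Z\smallsetminus B$, and the vertical components of $D$ lie over $B$.
\item[(c)] Every prime divisor $Q\subset X$ with $\codim\mu(Q)\geq2$ is $p$-exceptional.
\end{enumerate}
This is standard, cf.~\cite[Lem.~7.3]{Vie83}. One starts from a model satisfying (a) and takes a dense open subset of the base over which $\mu$ is smooth and $D$ has no vertical component. One then flattens and resolves, blowing up only over the complement of this subset. We regard $X\smallsetminus D$ as an open subset of $V$.

\begin{definition}
For a prime divisor $Q\subset X$ that maps onto a prime divisor $P\subset Z$, let $r_Q$ be its multiplicity in $\mu^*P$. With the convention $\min\emptyset=\infty$, set
\[
r_P:=\min\{r_Q\mid \mu(Q)=P,\ Q\not\subset D\},\qquad
\Delta:=\sum_P\Big(1-\frac1{r_P}\Big)P .
\]
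We call $(Z,\Delta)$ an \emph{orbifold base} of $V$ with function field $E$.
\end{definition}

By (b), $\Delta$ is supported in $B$. Let $\pi\colon Z_\Delta\to Z$ be a cover adapted to $\Delta$ in the sense of \cite[\S5]{CP19}. It is finite, $Z_\Delta$ is smooth, and $\pi^*\Omega^1(Z,\Delta)$ is a vector bundle on $Z_\Delta$ that equals $\pi^*\Omega^1_Z$ away from $\Delta$. We need only its description in codimension one. Let $z_1,\dots,z_d$ be coordinates at a general point of a prime divisor $P=\{z_1=0\}$. Above that point, the dual bundle has the frame
\begin{equation}\label{eq:frame}
z_1^{1-1/r_P}\partial_{z_1},\ \partial_{z_2},\ \dots,\ \partial_{z_d}.
\end{equation}

\subsection{Variation and positivity}\label{sub:var}
Let $L$ be an algebraic closure of $\bC(V)$ and $F$ the generic fiber of $f$ over $L$. An algebraically closed field $K$ with $\bC\subseteq K\subseteq L$ is a \emph{field of definition} if $F$ is birational to the base change of a $K$-variety. By definition, $\Var(f)$ is the least transcendence degree over $\bC$ of such a field. The next lemma is known, cf.~\cite{Kaw85,Kol87}, and we give a direct argument.

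\begin{lemma}\label{lem:field}
Let $K$ be a field of definition of transcendence degree $\Var(f)$. Then $K$ is algebraic over $K\cap\bC(V)$.
\end{lemma}

\begin{proof}
We first show that $K$ is contained in every field of definition $K'$. Spread out a smooth projective $K$-model of $F$ to a smooth projective family $Y\to W$ over an affine complex variety with $\bC[W]\subseteq K$. By minimality, $K$ is algebraic over $\bC(W)$. The inclusion $\bC[W]\subseteq L$ is a point $w\in W(L)$. Let $\Sigma$ be the closure of its image in $W_{K'}$.

The fiber $Y_w$ is birational to $F'_L$ for some $K'$-variety $F'$. Spreading out this birational map, we find a dense open $\Sigma^\circ\subseteq\Sigma$ such that $Y_{w'}$ is birational to $F'$ for all $w'\in\Sigma^\circ(K')$. Suppose that $\dim\Sigma>0$. Then some $h\in\bC[W]$ is non-constant on $\Sigma$, so it omits only finitely many values on $\Sigma^\circ(K')$. Hence $h(w')\in\bC$ for some $w'\in\Sigma^\circ(K')$. This point lies on a hypersurface of $W$ defined over $\bC$, so $\overline{\bC(w')}$ is a field of definition of transcendence degree less than $\Var(f)$, which is impossible. Thus $\Sigma$ is a point, and $K\subseteq K'$.

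The conjugates of $K$ under $\Gal(L/\bC(V))$ are fields of definition, so $K$ is stable under this group. The minimal polynomial over $\bC(V)$ of an element of $K$ therefore has its coefficients in $K\cap\bC(V)$.
\end{proof}

Good minimal models enter only through the following result.

\begin{theorem}[{Kawamata \cite[Thm.~1.1]{Kaw85}}]\label{thm:Kaw}
Let $g\colon Y\to W$ be a fiber space with $\Var(g)=\dim W$ whose general fiber has a good minimal model. Then for every divisor $A$ on $W$ there is an $m\geq1$ with $H^0\big(Y,\omega_{Y/W}^m(-g^*A)\big)\neq0$.
\end{theorem}

Kawamata states the conclusion as $\kappa(Y,\omega_{Y/W})\geq\kappa(Y_w)+\dim W$, where $Y_w$ is the geometric generic fiber. The form above follows by Fujita's lemma \cite[Prop.~1.14]{Mor87}.

\subsection{Hodge norms and Kodaira--Spencer forms}\label{sub:Hodge}
Let $g\colon Y\to S$ be a surjective projective morphism of smooth quasi-projective varieties, with connected fibers and of relative dimension $n$. Fix a K\"ahler form $\alpha$ on $Y$. For a regular value $t$ and a vector $v\in T_{S,t}$, put
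\[
\|v\|_g:=\inf_\beta\ \sup_{Y_t}|\beta|_\alpha ,
\]
where $\beta$ runs over the Dolbeault representatives of the Kodaira--Spencer class $\rho(v)\in H^1(Y_t,T_{Y_t})$. This is a seminorm on $T_{S,t}$.

\begin{lemma}\label{lem:lift}
Let $v$ be a holomorphic vector field near $t_0\in S$. Suppose that $v$ lifts to a holomorphic vector field near each point of $g^{-1}(t_0)$. Then $\|v(t)\|_g$ is bounded on the regular values $t$ near $t_0$.
\end{lemma}

\begin{proof}
Glue the local lifts by a partition of unity to a $C^\infty$ lift $\tilde v$ near $g^{-1}(t_0)$. The form $\bar\partial\tilde v$ is smooth, hence bounded near this compact set. Its restriction to a smooth fiber $Y_t$ takes values in $T_{Y_t}$ and represents $\rho(v(t))$.
\end{proof}

Now let $0\neq s\in H^0(Y,\omega^m_{Y/S})$. The equation $\sigma_0^m=s$ defines a reduced hypersurface in the total space of $\omega_{Y/S}$, finite of degree $m$ over $Y$. Let $\wY$ be a projective resolution of it, possibly disconnected, with induced map $\psi\colon\wY\to Y$. The tautological section $\sigma_0$ of $\psi^*\omega_{Y/S}$ gives a relative $n$-form $\sigma$ on $\wY$. Choose a dense open $S^\circ\subseteq S$ over which $g$ and $h:=g\circ\psi$ are smooth, $s$ is non-zero on each fiber, and each $\wY_t$ is a resolution of the cyclic cover of $Y_t$.

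On $S^\circ$ we have the Hodge bundles $\sE_k=R^kh_*\Omega^{n-k}_{\wY/S}$. For $v\in T_{S,t}$, the Higgs field $\theta_v\colon\sE_{k,t}\to\sE_{k+1,t}$ is contraction with the Kodaira--Spencer class $\hat\rho(v)$ of $h$, and these operators commute. Define continuous functions $N_k\geq0$ on $T_{S^\circ}$ by
\[
N_k(v)^2:=\Big|\int_{\wY_t}\theta_v^k\sigma\wedge\overline{\theta_v^k\sigma}\,\Big| ,
\]
where $\theta_v^k\sigma$ is viewed in $H^{n-k,k}\subseteq H^n(\wY_t,\bC)$. The function $N_0$ depends only on $t$, and $N_0(t)^2=m\int_{Y_t}|s|^{2/m}$.

Any K\"ahler form on $\wY$ defines a flat class of type $(1,1)$ on the fibers. Cup product with this class commutes with $\theta$ and kills $\sigma$, so $\theta_v^k\sigma$ is primitive. By the Hodge--Riemann relations, $N_k(v)$ is therefore the $L^2$ norm of the harmonic representative of $\theta_v^k\sigma$, \emph{for every K\"ahler form on $\wY$}.

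\begin{lemma}\label{lem:N}
The functions $N_k$ have the following properties.
\begin{enumerate}
\item Over a dense open subset of the base, they are unchanged by birational transformations of $(Y,s)$ over $S$, and they commute with dominant base change.
\item If $k$ is the largest index with $N_k\not\equiv0$, then $\log N_k$ is psh on $T_{S^\circ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Birational pairs $(Y,s)$ have birational cyclic covers, and the forms $\sigma$ agree on a common resolution. Pull-back by a fiberwise birational morphism commutes with $\theta$ and preserves the intersection pairing. Compatibility with base change is clear.

(2) By polarization, $\theta_u\theta_v^k\sigma=0$ for all $u,v$. So $\xi(v):=\theta_v^k\sigma$ is killed by $\theta$. It is a holomorphic section of the pull-back to $T_{S^\circ}$ of the primitive part of $\sE_k$. Griffiths' formula \cite[Thm.~5.2]{Gri70} for the curvature $\Theta$ of the Hodge metric gives
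\[
\langle\Theta(u,\bar u)\xi,\xi\rangle=\|\theta_u\xi\|^2-\|\theta_u^*\xi\|^2\leq0 .
\]
Hence $i\partial\bar\partial\log\|\xi\|^2\geq-\langle i\Theta\xi,\xi\rangle/\|\xi\|^2\geq0$ wherever $\xi\neq0$.
\end{proof}

\begin{proposition}\label{prop:key}
There is a constant $c$, depending only on $n$, such that for all $k$, all $t\in S^\circ$ and all $v\in T_{S,t}$ we have
\[
N_k(v)\leq c\,\|v\|_g^k\,N_0(t).
\]
\end{proposition}

\begin{proof}
We work with the map $\psi\colon\wY_t\to Y_t$ on one fiber. Contraction with $\sigma_0$, followed by pull-back of forms, is a holomorphic bundle map
\[
\iota\colon\psi^*{\textstyle\bigwedge^k}T_{Y_t}\longrightarrow\psi^*\Omega^{n-k}_{Y_t}\longrightarrow\Omega^{n-k}_{\wY_t},
\]
and $\iota\circ\bigwedge^kd\psi$ is contraction with $\sigma$. Since $\psi$ comes from a morphism of families over $S$, we have $d\psi(\hat\rho(v))=\psi^*\rho(v)$ in $H^1(\wY_t,\psi^*T_{Y_t})$. Therefore, up to sign,
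\[
\theta_v^k\sigma=\hat\rho(v)^k\ip\sigma=\iota\big(\psi^*\rho(v)^k\big).
\]
So if $\beta$ represents $\rho(v)$, then the smooth form $\eta:=\iota(\psi^*\beta^k)$ represents $\pm\theta_v^k\sigma$ in Dolbeault cohomology.

Put $b:=\sup|\beta|_\alpha$. Let $|\sigma_0|$ be the norm of $\sigma_0$ in the metric that $\alpha$ induces on $\psi^*\omega_{Y_t}$; this is a continuous function on $\wY_t$. On the dense open set where $\psi$ is \'etale, $\psi^*\alpha$ is a metric, and linear algebra gives $|\eta|_{\psi^*\alpha}\leq c\,b^k|\sigma_0|$ with $c=c(n)$.

Choose a K\"ahler form $\hat\alpha$ on $\wY$ and set $\alpha_\varepsilon:=\psi^*\alpha+\varepsilon\hat\alpha$. Enlarging a metric decreases the pointwise norms of forms, so $|\eta|_{\alpha_\varepsilon}\leq c\,b^k|\sigma_0|$. The harmonic representative has the least $L^2$ norm in its Dolbeault class. Hence, for every $\varepsilon>0$,
\[
N_k(v)^2\leq\int_{\wY_t}|\eta|^2_{\alpha_\varepsilon}\frac{\alpha_\varepsilon^n}{n!}
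\leq c^2b^{2k}\int_{\wY_t}|\sigma_0|^2\frac{\alpha_\varepsilon^n}{n!}.
\]
As $\varepsilon\to0$, the last integral tends to $\int_{\wY_t}|\sigma_0|^2\,\psi^*\alpha^n/n!=N_0(t)^2$. It remains to take the infimum over $\beta$.
\end{proof}

\section{Constructing Viehweg--Zuo subsheaves on the orbifold base}\label{sec:VZ}

The following notation is fixed for the proof of Theorem~\ref{thm:VZ}.

\begin{setup}\label{setup}
Let $d:=\Var(f)>0$ and let $K$ be as in Lemma~\ref{lem:field}. The field $E:=K\cap\bC(V)$ is algebraically closed in $\bC(V)$ and has transcendence degree $d$. Let $(Z,\Delta)$ be an orbifold base with function field $E$, with $\mu\colon X\to Z$, $D$ and $B$ as in Subsection~\ref{sub:orb}.

A $K$-model of $F$ is defined over a finite extension of $E$. So there are a generically finite surjection $\tau\colon W\to Z$, with $\bC(W)\subseteq K$, and a fiber space $g\colon Y\to W$ whose generic fiber becomes birational to $F$ over $L$. After replacing $W$ by a generically finite cover, we may assume that $g$ is semistable in codimension one \cite[Prop.~6.1]{Vie83}.

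The birational map is defined over a finite extension of $\bC(V)$ containing $\bC(W)$. This gives a variety $V'$, an \'etale map $\gamma\colon V'\to X\smallsetminus D$ and a dominant map $\nu\colon V'\to W$ with $\mu\circ\gamma=\tau\circ\nu$, such that
\begin{equation}\label{eq:bir}
U\times_VV'\ \text{ and }\ Y\times_WV'\ \text{ are birational smooth families over }V'.
\end{equation}
In particular the general fiber of $g$ has a good minimal model. Also $\Var(g)=d=\dim W$, by the minimality of $K$.

Fix an effective ample divisor $H$ on $Z$. Theorem~\ref{thm:Kaw} provides a non-zero section $s$ of some $\omega^m_{Y/W}$ whose divisor is at least $g^*\tau^*H$. Apply Subsection~\ref{sub:Hodge} to $(g,s)$, and let $k$ be the largest index with $N_k\not\equiv0$. Choose a dense open $Z^\circ\subseteq Z\smallsetminus(B\cup H)$ over which $\tau$ is finite and \'etale, and such that $N_k$ is defined over $W^\circ:=\tau^{-1}(Z^\circ)$. For $v\in T_{Z^\circ}$ put
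\[
\Phi(v):=\max\{\log N_k(v')\mid v'\in T_{W^\circ},\ d\tau(v')=v\}.
\]
By Lemma~\ref{lem:N}(2), $\Phi$ is psh. It is not identically $-\infty$, and it satisfies $\Phi(\lambda v)=\Phi(v)+k\log|\lambda|$ for $\lambda\in\bC^*$.
\end{setup}

\begin{proposition}\label{prop:growth}
Let $P\subseteq Z\smallsetminus Z^\circ$ be a prime divisor. Let $z_1,\dots,z_d$ be coordinates centered at a general point $o\in P$, with $P=\{z_1=0\}$, and let $\ell$ be a local equation of $H$. Then there is a constant $C$ such that
\[
\Phi(v)-\frac1m\log|\ell|\leq\frac n2\log\log\frac1{|z_1|}+C
\]
for all vectors $v=a_1z_1^{1-1/r_P}\partial_{z_1}+\sum_{i\geq2}a_i\partial_{z_i}$ with $|a_i|\leq1$, at points of $Z^\circ$ near $o$.
\end{proposition}

We first explain how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:VZ}]
Put $\sW:=\pi^*\Omega^1(Z,\Delta)$, and let $\bT$ be the total space of its dual. For each local equation $\ell$ of $H$, the function $\varphi:=\Phi-\frac1m\log|\ell|$ pulls back to a psh function on the corresponding open subset of $\bT$ over $Z^\circ$. We claim that $\varphi$ extends as a psh function over $Z\smallsetminus Z^\circ$.

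Consider a point of $\bT$ above a general point of a prime divisor $P\subseteq Z\smallsetminus Z^\circ$. By \eqref{eq:frame}, Proposition~\ref{prop:growth} and homogeneity, $\varphi+\varepsilon\log|z_1|$ tends to $-\infty$ along $\{z_1=0\}$ near this point, for every $\varepsilon>0$. The maximum principle on small discs transverse to this divisor bounds $\varphi+\varepsilon\log|z_1|$ from above, independently of $\varepsilon$. So $\varphi$ is locally bounded above there, and it extends. As $\pi$ is finite, the remaining points lie in an analytic subset of codimension at least two, and psh functions always extend across such subsets. This proves the claim.

Let $\mathbb P$ be the bundle of lines in $\bT$, let $\zeta$ be the class of $\sO_{\mathbb P}(1)$, and let $H'$ be the pull-back of $H$ to $\mathbb P$. The extended functions still satisfy $\varphi(\lambda v)=\varphi(v)+k\log|\lambda|$. They are therefore the weights of a semipositively curved singular metric on $k\zeta-\frac1mH'$, and this class is pseudo-effective. Since $\pi^*H$ is ample, so is $\zeta+(j-1)H'$ for large $j$. It follows that
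\[
(jmk+1)\zeta-H'=jm\Big(k\zeta-\frac1mH'\Big)+\big(\zeta+(j-1)H'\big)
\]
is big. So for some $q\geq1$ the bundle $\Sym^{q(jmk+1)}\sW\otimes\pi^*\sO_Z(-qH)$ has a non-zero section. This gives \eqref{eq:VZ} with $\sL=\sO_Z(qH)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
As $o$ is general in $P$, the map $\tau$ is finite over a neighborhood of $o$. Fix one of the finitely many points $w_0$ above $o$. We have to bound $N_k(v')$, where $w\in W^\circ$ is near $w_0$ and $v'\in T_{W,w}$ maps to a vector $v$ as in the statement.

There are coordinates centered at $w_0$ in which $\tau=(w_1^e,w_2,\dots,w_d)$. By semistability, a neighborhood of $g^{-1}(w_0)$ is covered by finitely many relatively compact unit polydiscs, with coordinates $y_0,\dots,y_n,w_2,\dots,w_d$, in which
\begin{equation}\label{eq:ss}
g=(y_0y_1\cdots y_j,\ w_2,\dots,w_d)\qquad\text{for some }0\leq j\leq n.
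\end{equation}
The proposition follows at once from the next two claims, in which $C$ denotes constants independent of $w$ and $v'$.

\begin{claim}\label{claim:0}
$N_0(w)^2\leq C\,|\ell(\tau(w))|^{2/m}\big(\log(1/|w_1|)\big)^n$.
\end{claim}

\begin{claim}\label{claim:k}
$N_k(v')\leq C\,N_0(w)$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:0}.}
In the chart \eqref{eq:ss}, the sheaf $\omega_{Y/W}$ is generated by
\[
\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_j}{y_j}\wedge dy_{j+1}\wedge\dots\wedge dy_n .
\]
The section $s$ is the $m$-th power of this generator, multiplied by the pull-back of $\ell$ and by a bounded function. On $Y_w$ the functions $y_1,\dots,y_n$ are coordinates, and $|w_1|\leq|y_i|\leq1$ for $i\leq j$. Integrating $|s|^{2/m}$ over this region gives the claim.

\medskip
\noindent\emph{Proof of Claim~\ref{claim:k}.}
If $r_P=\infty$, we use the family $g$. In this case
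\[
v'=\frac{a_1}{e}\,w_1\partial_{w_1}+\sum_{i\geq2}a_i\partial_{w_i}.
\]
In the chart \eqref{eq:ss}, the field $w_1\partial_{w_1}$ lifts to $y_0\partial_{y_0}$, and $\partial_{w_i}$ lifts to $\partial_{w_i}$ for $i\geq2$. So $\|v'\|_g$ is bounded by Lemma~\ref{lem:lift}, and Proposition~\ref{prop:key} gives the claim.

If $r:=r_P<\infty$, we use the family $f$, with a fixed K\"ahler form on $U$. Pull $s$ back to $Y\times_WV'$ and transport it to $U\times_VV'$ by \eqref{eq:bir}. By Lemma~\ref{lem:N}(1), over a dense open subset of $V'$ the functions attached to the transported form are $N_k\circ d\nu$ and $N_0\circ\nu$. Since $\gamma$ is \'etale, Proposition~\ref{prop:key} for the family $U\times_VV'\to V'$ reads
\begin{equation}\label{eq:transfer}
N_k(v')\leq c\,\|u\|_f^k\,N_0(w)
\end{equation}
for all $u\in T_{X,x}$ and $v'\in T_{W,w}$ with $d\mu(u)=d\tau(v')$. Here $(x,w)$ is the image under $(\gamma,\nu)$ of a general point of $V'$. The variety $X\times_ZW^\circ$ is smooth with connected fibers over $W^\circ$, hence irreducible, and $(\gamma,\nu)$ is a quasi-finite map between varieties of the same dimension. So these pairs $(x,w)$ fill a dense open subset of $X\times_ZW^\circ$.

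Now choose $Q\not\subset D$ over $P$ with $r_Q=r$. As $o$ is general, there is a point $x_0\in Q\smallsetminus D$ above $o$ with coordinates in which $\mu=(x_1^r,x_2,\dots,x_d)$. The given vector $v$ equals $d\mu(u)$, where
\[
u=\frac{a_1}{r}\,\partial_{x_1}+\sum_{i=2}^da_i\partial_{x_i}
\quad\text{at the point}\quad x=(z_1^{1/r},z_2,\dots,z_d,0,\dots,0).
\]
Since $f$ is smooth over $x_0$, all vector fields near $x_0$ lift locally to $U$. By Lemma~\ref{lem:lift}, $\|u\|_f$ is uniformly bounded for vectors $u$ of this form at all points near $x_0$. So \eqref{eq:transfer} gives the claimed inequality for a dense set of pairs $(x,w)$ with $x$ near $x_0$. By continuity of $N_k$ and $N_0$, it holds for all of them.
\end{proof}

\section{From the orbifold base to the Kodaira dimension}\label{sec:add}

Theorem~\ref{thm:add} is a special case of Campana's orbifold additivity theorem. We recall how it follows from weak positivity. The argument is Campana's and goes back to Viehweg.

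\begin{theorem}[{\cite[Thm.~4.13]{Cam04}, \cite[Thm.~1.1]{Fuj17}}]\label{thm:wp}
Let $\mu'\colon X'\to Z'$ be a fiber space and $D'$ a reduced snc divisor on $X'$. Then the sheaves $\mu'_*\sO_{X'}(l(K_{X'/Z'}+D'))$, $l\geq1$, are weakly positive. In particular, if one of them is non-zero and $M$ is a big $\bQ$-divisor on $Z'$, then $K_{X'/Z'}+D'+\mu'^*M$ is $\bQ$-linearly equivalent to a divisor whose negative part lies over a subset of codimension at least two in $Z'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
We use the notation of Subsection~\ref{sub:orb}. By (b), only finitely many $r_Q$ differ from $1$, and these $Q$ lie over $B$. So there is a finite cover $\lambda\colon Z'\to Z$, with $Z'$ smooth, whose ramification indices over each $P$ are divisible by all $r_Q$ with $\mu(Q)=P$ \cite[Prop.~4.1.12]{Laz04}.

Resolve the main component of $X\times_ZZ'$, without changing its generic fiber, to obtain $q\colon X'\to X$ and $\mu'\colon X'\to Z'$. We may assume that the horizontal part $D'$ of $q^{-1}(D)$ is an snc divisor. Either hypothesis of the theorem gives a non-zero logarithmic pluricanonical form on the generic fiber of $(X,D)\to Z$. So one of the sheaves in Theorem~\ref{thm:wp} is non-zero.

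Choose an ample $\bQ$-divisor $A$ on $Z$ such that $M:=\lambda^*(K_Z+\Delta-A)$ is big. Writing $R_q$ and $R_\lambda$ for the ramification divisors, we have
\begin{equation}\label{eq:sum}
q^*(K_X+D-\mu^*A)\sim_\bQ\big(K_{X'/Z'}+D'+\mu'^*M\big)+G,
\end{equation}
where $G:=q^*(D-\mu^*\Delta)-D'-R_q+\mu'^*R_\lambda$.

Let $Q'\subset X'$ be a prime divisor that is not contracted by $p\circ q$, and put $Q:=q(Q')$. By (c), $\mu(Q)$ is either $Z$ or a prime divisor $P$. In the first case $Q'$ does not appear in $G$. In the second, let $e$ be the ramification index of $\lambda$ along $P':=\mu'(Q')$. As $r_Q$ divides $e$, Abhyankar's lemma shows that $q$ has ramification index $e':=e/r_Q$ along $Q'$, and that $Q'$ has multiplicity one in $\mu'^*P'$. Let $\delta\in\{0,1\}$ be the coefficient of $Q$ in $D$. Then the coefficient of $Q'$ in $G$ is
\[
e'\delta-e\Big(1-\frac1{r_P}\Big)-(e'-1)+(e-1)=e'\Big(\delta-1+\frac{r_Q}{r_P}\Big),
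\]
which is non-negative by the definition of $r_P$.

By Theorem~\ref{thm:wp} and (c), the right-hand side of \eqref{eq:sum} is therefore $\bQ$-linearly equivalent to a divisor whose negative part is contracted by $p\circ q$. Pushing forward to $X_0$, we see that $K_{X_0}+D_0-p_*\mu^*A$ is $\bQ$-linearly equivalent to an effective divisor. Hence
\[
\kappa(V)\geq\kappa(X_0,p_*\mu^*A)\geq\kappa(X,\mu^*A)=\dim Z.\qedhere
\]
\end{proof}

\section{Concluding remarks and a question}\label{sec:end}

In Campana's terminology, $V$ is \emph{special} if for every $j\geq1$ all invertible subsheaves of $\Omega^j_{X_0}(\log D_0)$ have Kodaira dimension less than $j$. In \cite{Taj23}, Conjecture~\ref{conj} is deduced from an isotriviality theorem over special bases. We did not pass through that theorem, but the argument recovers it.

\begin{corollary}[{cf.~\cite[Thm.~1.1]{Taj23}}]
Let $f$ be as in Conjecture~\ref{conj}. If $V$ is special, then $\Var(f)=0$.
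\end{corollary}

\begin{proof}
Suppose that $d=\Var(f)>0$. Theorems~\ref{thm:VZ} and~\ref{thm:CP} give an orbifold base of dimension $d$ with $K_Z+\Delta$ big. For sufficiently divisible $l$, a section of $l(K_Z+\Delta)$ is, at a general point of $P$, a holomorphic multiple of
\[
z_1^{l/r_P}\Big(\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_d\Big)^{\otimes l}.
\]
Its pull-back is logarithmic along every $Q$ over $P$, and it is regular there if $r_Q\geq r_P$. By (c), it thus defines a section of $\Omega^d_{X_0}(\log D_0)^{\otimes l}$. So the saturated invertible subsheaf of $\Omega^d_{X_0}(\log D_0)$ that is generically spanned by the $d$-forms from $Z$ has Kodaira dimension at least $d$, and $V$ is not special.
\end{proof}

The function $\Phi$ may equal $-\infty$ on a non-zero cone in each tangent space, so it does not obviously define a volume form. This is why we appeal to Theorem~\ref{thm:CP}.

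\begin{question}
Can one construct directly from the functions $N_0,\dots,N_k$ a singular metric on $K_Z+\Delta$ whose curvature is a K\"ahler current?
\end{question}

\begin{thebibliography}{Ope26b}

\bibitem[BPW22]{BPW22} B.~Berndtsson, M.~P\u aun and X.~Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1704.02279.

\bibitem[Cam04]{Cam04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004).

\bibitem[Cam11]{Cam11} F.~Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).

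\bibitem[Den22]{Den22} Y.~Deng, \emph{On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[For02]{For02} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002).

\bibitem[Fuj17]{Fuj17} O.~Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. \textbf{75} (2017).

\bibitem[Gri70]{Gri70} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[HJL26]{HJL26} Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[JK11]{JK11} K.~Jabbusch and S.~Kebekus, \emph{Positive sheaves of differentials coming from coarse moduli spaces}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985).

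\bibitem[KK08]{KK08} S.~Kebekus and S.~Kov\'acs, \emph{Families of canonically polarized varieties over surfaces}, Invent. Math. \textbf{172} (2008).

\bibitem[KK10]{KK10} S.~Kebekus and S.~Kov\'acs, \emph{The structure of surfaces and threefolds mapping to the moduli stack of canonically polarized varieties}, Duke Math. J. \textbf{155} (2010).

\bibitem[Kol87]{Kol87} J.~Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mor87]{Mor87} S.~Mori, \emph{Classification of higher-dimensional varieties}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987).

\bibitem[Ope26a]{Ope26a} OpenAI, \emph{Logarithmic Kodaira dimension and whole-fiber variation}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Ope26b]{Ope26b} OpenAI, \emph{The reverse logarithmic Kodaira inequality and additivity}, preprint, September 2026, \url{github.com/openai/math}.

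\bibitem[PS17]{PS17} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. \textbf{208} (2017).

\bibitem[PTW19]{PTW19} M.~Popa, B.~Taji and L.~Wu, \emph{Brody hyperbolicity of base spaces of certain families of varieties}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Sch12]{Sch12} G.~Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012).

\bibitem[Taj16]{Taj16} B.~Taji, \emph{The isotriviality of smooth families of canonically polarized manifolds over a special quasi-projective base}, Compos. Math. \textbf{152} (2016).

\bibitem[Taj21]{Taj21} B.~Taji, \emph{On the Kodaira dimension of base spaces of families of manifolds}, J. Pure Appl. Algebra \textbf{225} (2021), 106729.

\bibitem[Taj23]{Taj23} B.~Taji, \emph{Birational geometry of smooth families of varieties admitting good minimal models}, Eur. J. Math. \textbf{9} (2023); arXiv:2005.01025.

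\bibitem[TY15]{TY15} W.-K.~To and S.-K.~Yeung, \emph{Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of Math. \textbf{181} (2015).

\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[VZ03]{VZ03} E.~Viehweg and K.~Zuo, \emph{On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds}, Duke Math. J. \textbf{118} (2003).

\end{thebibliography}

\end{document}
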